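\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact sphere correlators of Argyres-Douglas theories\\ from real opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holomorphic anomaly equation gives the $\Omega$-background partition function of an Argyres-Douglas theory as a formal series at large Coulomb modulus. This series cannot be integrated term by term over the Coulomb branch, and localization computations of extremal correlators have kept only its first two terms. We remove this truncation for the three rank-one theories on the round sphere. We show that the series diverges but is Borel summable, and we express its sum through the Stokes multipliers of an anharmonic oscillator. We then evaluate the sphere integral exactly, with arbitrary chiral and anti-chiral insertions. The result is a rapidly convergent sum over the oscillators with real monodromy data. It obeys the selection rule required by locality, which the truncation violates. For $\cH_0$ its first terms give $\lambda^2_{u\,u\,u^2}\approx2.15$, to be compared with the bootstrap window $[2.142,2.167]$.
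\end{abstract}

\section{Introduction}

The Argyres-Douglas (AD) theories $\cH_0,\cH_1,\cH_2$ \cite{AD} are the simplest ${\cal N}=2$ superconformal field theories without a Lagrangian. The dimension $d$ of their Coulomb-branch operator $u$ is known exactly, but the OPE coefficients of the chiral ring are not. Three methods have been applied to them. The numerical bootstrap confines them to windows \cite{CLL,BFMMS}. The large-charge expansion describes high powers of $u$ \cite{HMORW}. Localization \cite{Pestun,GGIKKP}, as extended to AD theories in \cite{GKT,BFMMS}, extracts them from the matrix
\be\label{Mdef}
M_{kl}=\int_{\mathbb R}dx\;\cZ_k(x)\,\overline{\cZ_l(x)}\,,\qquad a=\ii x\,,
\ee
where $\cZ_k$ is the partition function at $\epsilon_1=\epsilon_2=1$ with $u^k$ inserted. In \cite{GKT,BFMMS} only the terms $\cF_0$ and $\cF_1$ of the prepotential were kept. For $\cH_0$ this gives $\lambda^2_{u\,u\,u^2}=2.098$, which the bootstrap excludes.

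With this problem in mind, Fucito, Grassi, Morales and Savelli \cite{FGMS} solved the holomorphic anomaly equation at the conformal point. On the round sphere their result is
\be\label{FGMS}
\cZ_0=e^{\cF_0}E_2^{\gamma/2}\sum_{n\ge0}c_n\Big(\frac{E_{2\delta}}{E_2^\delta}\Big)^n\,
{\rm U}\Big(n\delta-\frac\gamma2,\frac12,-\frac{6a^2}{E_2}\Big)\,,\qquad\gamma=\tfrac32(d-1)\,,
\ee
with $\delta=3,2,3$ for the three theories. The $c_n$ have to be found one at a time from a deformed theory, and those authors suspected that the sum diverges. Existence and uniqueness of the formal series have since been proved \cite{IILZ,CHS}. Its resurgent structure has been conjectured in general \cite{AMP} and tested numerically for AD theories at $\epsilon_1=-\epsilon_2$ \cite{DGG}. These results do not give access to \eqref{Mdef}, which is dominated by $x$ of order one.

In this paper we sum the series and perform the integral. We show that \eqref{FGMS} does diverge, that the genus expansion of every $\cZ_k$ is Borel summable, and that the Borel sum extends to an explicit meromorphic function of $x$, regular on the real line. Our main result is that, with these functions,
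\be\label{main}
\boxed{\;M_{kl}=-\frac{2\pi^2}{(k+1)(l+1)}\sum_{u\in{\rm Op}_{\mathbb R}}\sigma(u)\,
\frac{u^{k+1}\,\bar u^{\,l+1}}{J(u)}\;e^{-S(u)}\;}
\ee
The sum runs over the \emph{real opers}. These are the complex energies $u$ at which the monodromy coordinates of a pure anharmonic oscillator are real. The sign $\sigma$, the Jacobian $J$ and the action $S$ are defined in Section~\ref{sec:opers}. They involve only the Stokes multiplier of the oscillator, so no deformation or gap condition is needed to evaluate \eqref{main}. The sum converges like a theta series.

The physical input is the prescription \eqref{Mdef}, with each series replaced by its Borel sum. As in \cite{GKT,BFMMS}, we do not derive this prescription from a path integral. Given it, \eqref{main} is exact. Two facts support the prescription. First, $M_{kl}$ turns out to vanish unless $d(k-l)$ is an even integer, as locality demands. Second, approximate evaluations of \eqref{main} fall inside the bootstrap windows for all three theories.

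Several of our tools come from elsewhere. The sum in Section~\ref{sec:periods} is modelled on the blowup equation of \cite{NY}. Its relation to the holomorphic anomaly was studied in \cite{Sun}, and limits $\epsilon_1\to\epsilon_2$ of blowup equations appear in \cite{JP}. The reduction of a quasi-periodic integral to a sum of residues is known from three-dimensional partition functions \cite{GK}. Real opers are central to the analytic Langlands correspondence and to its relation with Liouville theory \cite{GT}.

Section~\ref{sec:formal} expresses the formal series through WKB periods. Section~\ref{sec:exact} sums it and derives \eqref{main}. Section~\ref{sec:ex} treats the three theories in turn, and Section~\ref{sec:out} lists open questions. The longer proofs are in three appendices.

\section{The $\Omega$-background prepotential on the sphere}\label{sec:formal}

\subsection{Holomorphic anomaly equation}\label{sec:hae}

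We set $\epsilon_1=\epsilon_2=\epsilon$. The Seiberg-Witten curves are $y^2=Q(z)|_{\epsilon=0}$, with $Q$ as in Table~\ref{tab}. Up to rescalings these are the deformed curves of \cite{FGMS}. We write $a,a_D$ for the periods, $\omega=da/du$, $\tau=da_D/da$, and $\Delta(u)$ for the discriminant, which has simple zeros.

\begin{table}[h]
\centering
$\begin{array}{|c|ccc|}\hline
&\cH_0&\cH_1&\cH_2\\\hline
Q(z)&z^3+cz+u&z^4+mz+u&z^2+u/z+(m^2-\epsilon^2/4)/z^2\\
h&3&4&6\\
d=2h/(h+2)&6/5&4/3&3/2\\
r=4\cos^2(\pi/h)&1&2&3\\
N&5&3&4\\\hline
\end{array}$
\caption{Data of the three theories. $N$ is the least positive integer with $Nd$ even.}\label{tab}
\end{table}

The partition function is $\cZ_0=\exp\sum_g\epsilon^{2g-2}\cF_g$, with
\be
\partial_a\cF_0=-2\pi\ii\,a_D\,,\qquad\cF_1=-\tfrac12\log\omega+\tfrac1{12}\log\Delta\,.
\ee
For $g\ge2$, $\cF_g$ is a polynomial in $E_2/\omega^2$ with coefficients in ${\cal R}=\mathbb C[u,\Delta^{-1}]$, and it vanishes at $u=\infty$. The reduced partition function $\widehat\cZ=e^{-\cF_0/\epsilon^2}\cZ$ satisfies
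\be\label{heat}
\partial_{E_2}\widehat\cZ=\frac{\epsilon^2}{24}\,\partial_a^2\widehat\cZ\,.
\ee
At each zero of $\Delta$, with $a$ the vanishing period, one imposes the gap condition
\be\label{gap}
\cF_g=-\frac{B_{2g}}{2g(2g-2)\,a^{2g-2}}+O(a^0)\,.
\ee
These conditions have at most one solution, since the first difference between two solutions would be a rational function with no poles that vanishes at infinity. The limit $c,m\to0$ of the solution is \eqref{FGMS}.

Chiral insertions $\cZ_k=\cZ_0\langle u^k\rangle$ are characterized in the same way, cf.~\cite{HLW}. The series $\widehat\cZ_k$ satisfies \eqref{heat}. The coefficients of $\langle u^k\rangle=u^k+O(\epsilon^2)$ lie in ${\cal R}[E_2/\omega^2]$ and are regular at each zero of $\Delta$ in the vanishing frame. This leaves a polynomial in $u$ free at each order. At the conformal point, dimensional analysis reduces the freedom to adding multiples of $\cZ_{k-N},\cZ_{k-2N},\dots$ to $\cZ_k$. This is the usual operator mixing on the sphere. It drops out of the flat-space two-point functions and OPE coefficients \cite{GGIKKP},
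\be\label{GS}
G_k=\frac1{M_{00}}\,\frac{\det_{i,j\le k}M_{ij}}{\det_{i,j<k}M_{ij}}\,,\qquad
\lambda^2_{u^j\,u^k\,u^{j+k}}=\frac{G_{j+k}}{G_jG_k}\,.
\ee

\subsection{Quantum periods}\label{sec:periods}

Let $\lambda=\sum_j\epsilon^{2j}\lambda_j$, with $\lambda_0=y\,dz/2\pi\ii$, be the WKB differential of $\epsilon^2\psi''=Q\psi$. Its periods are
\be
\epsilon\,\alpha=\oint_A\lambda\,,\qquad\epsilon\,\alpha_D=\oint_B\lambda\,.
\ee
We regard $u$ and $\alpha_D$ as functions of $\alpha$ and $\epsilon$. For a polynomial $f$ and $\nu=a/\epsilon$ we define
\be\label{theta}
\cZ[f]=\sum_{n\in\mathbb Z+\frac12}\sin(\pi n)\,f(u)\,\frac{du}{d\alpha}\,e^{\cal E}\Big|_{\alpha=\nu+n}\,,\qquad
{\cal E}=-2\pi\ii\,\nu\,\alpha_D+2\pi\ii\int\partial_\epsilon(\epsilon\alpha_D)\,d\alpha\,.
\ee
At each order in $\epsilon$ the sum over $n$ is a convergent theta series. In Appendix~\ref{app:formal} we prove that, to all orders and up to one common factor independent of $a$ and $k$,
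\be\label{formal}
\cZ[1]=0\,,\qquad\cZ_k=\frac{\cZ[u^{k+1}]}{k+1}\,.
\ee
At the conformal point $\alpha_D$ depends on $\alpha$ alone, so ${\cal E}=2\pi\ii\big(\int\alpha_D\,d\alpha-\nu\alpha_D\big)$.

\section{Rank-one AD theories at the conformal point}\label{sec:exact}

\subsection{Stokes multipliers}\label{sec:stokes}

From now on $\epsilon=1$ and $c=m=0$. Let $\varphi=2\pi/(h+2)$ and $\zeta=e^{\ii\varphi}$. After constant rescalings of $u$ and $z$, and the substitution $z\to z^2$ for $\cH_2$, the Schr\"odinger equation becomes
\be\label{ode}
\psi''=\big(z^h+\ell/z^2-\zeta u\big)\psi\,,\qquad\ell=0,\,0,\,-\tfrac14\,.
\ee
Its Stokes multipliers are $T_k=T(\zeta^ku)$ with $k$ odd. The function $T$ is entire of order $1/d<1$ and finite type, and all its zeros are negative \cite{Sibuya,DDT}:
\be\label{prod}
T(u)=T(0)\prod_{j\ge0}\Big(1+\frac u{e_j}\Big)\,,\qquad e_j>0\,,\qquad T(0)=\tfrac{1+\sqrt5}2,\ \sqrt3,\ 2\,.
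\ee
We put $\widetilde T(u)=T(\zeta u)T(\zeta^{-1}u)-1$ and $T_k=\widetilde T(\zeta^ku)$ for $k$ even. The monodromy coordinates are
\be
X_k=T_k\quad(k\text{ even})\,,\qquad X_k=T_k^{\,r}\quad(k\text{ odd})\,.
\ee
They have period $h+2$ in $k$ and satisfy
\be\label{Y}
T_{k-1}T_{k+1}=1+X_k\,,\qquad X_{k-1}X_{k+1}=(1+X_k)^{r_k}\,,
\ee
with $r_k=r$ for $k$ even and $r_k=1$ for $k$ odd. The function $\widetilde T$ is also a product of the form \eqref{prod}, with simple negative zeros $-\tilde e_j$. These statements are derived in Appendix~\ref{app:stokes}. We abbreviate
\be
X=X_0=e^{2\pi\xi}\,,\qquad P=X_1=e^{2\pi p}\,,
\ee
with $\xi$ and $p$ real at $u=0$. The functions $X,P$ are Fock-Goncharov coordinates of \eqref{ode}, and their logarithms are asymptotic to the WKB periods on two cycles with unit intersection \cite{GMN}:
\be\label{asym}
\xi\sim-\ii\alpha\,,\qquad p\sim-\ii\alpha_D\,,\qquad p=\tau\xi+O(1/\xi)\,,\qquad\tau=1+e^{2\pi\ii/h}\,.
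\ee
Here $\xi$ grows like a positive multiple of $u^{1/d}$. The expansions are of Gevrey order one in the whole sector $-\pi<\arg u<\pi-\varphi$, see Appendix~\ref{app:stokes}. Our $\tau$ differs from that of \cite{FGMS} by an integer, which does not affect $\widehat\cZ$ or \eqref{Mdef}.

\subsection{The partition function}\label{sec:Z}

We now replace the WKB periods in \eqref{theta} by $\xi$ and $p$. On the connected curve $\Sigma=\{(u,x):X(u)=-e^{2\pi x}\}$ we have $\xi=x+\ii n$ with $n\in\mathbb Z+\frac12$. We define
\be\label{K}
K(u,x)=\sin(\pi n)\,e^{2\pi\ii(xp-W)}\,,\qquad W=\int_0^up\,d\xi\,.
\ee

This function is single-valued on $\Sigma$. By \eqref{Y}, $P=-1$ at a zero $u_*$ of $X$. A loop around $u_*$ sends $n\to n+1$ and $W\to W+\ii p(u_*)$, and the two resulting signs cancel. Likewise $X=-1$ at a zero $u_*$ of $P$. A loop around it changes $xp-W$ by an integer multiple of $\ii(x-\xi+\xi(u_*))$, which is an integer. From the definition,
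\be\label{Kprop}
d\log K=\ii x\,d\log P\,,\qquad K(u,x+\ii)=-K(u,x)/P(u)\,.
\ee
Near a zero of $P$ we have $K\propto P^{\ii x}$ with $x$ close to $\ii\mathbb Z$. So $K$ has poles only over $x=\ii,2\ii,\dots$

The exact version of \eqref{theta} is
\be\label{Psi}
\Psi_f(x)=\sum_{u:\;X(u)=-e^{2\pi x}}f(u)\,K(u,x)\,\frac{du}{dx}\,.
\ee
Appendix~\ref{app:est} establishes two properties.
\begin{enumerate}
\item $\Psi_f$ is meromorphic on $\mathbb C$, with poles at most at $x=\ii,2\ii,\dots$ It decays at least exponentially at both ends of the strip $|\im x|\le\frac14$.
\item After removal of $e^{\pi\ii\tau x^2}$ and a power of $x$, $\Psi_{u^k}$ has the series $\cZ[u^k]$ as its Gevrey-one expansion, up to a constant independent of $k$. This holds in a sector $-\frac\pi2-\theta_1<\arg x<\frac\pi2$ with $\theta_1>0$.
\end{enumerate}
The opening of this sector exceeds $\pi$. By Watson's theorem \cite{LR}, $\Psi_{u^k}$ is the only function with property 2, and it is a lateral Borel sum along the positive $x$ axis. With \eqref{formal} we obtain the Borel sums
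\be\label{exactZ}
\Psi_1=0\,,\qquad\cZ_k(x)=\frac{\Psi_{u^{k+1}}(x)}{k+1}\,.
\ee
This also fixes the common normalization used in \eqref{main}.

\subsubsection*{The Stokes jump and the divergence of \eqref{FGMS}}

For any holomorphic function we write $F^*(\cdot)=\overline{F(\bar\cdot)}$. Since $P^*=X_{-1}$, equations \eqref{Y} and \eqref{Kprop} give $d\log(K/K^*)=\ii rx\,d\log(1-e^{2\pi x})$. Hence $K/K^*$ depends on $x$ alone. Using $\tau+\bar\tau=r$, we find for $\widehat\cZ_k=e^{-\pi\ii\tau x^2}\cZ_k$
\be\label{jump}
d\log\big(\widehat\cZ_k/\widehat\cZ_k^{\,*}\big)=\ii\,r\,x\,d\log\big(1-e^{-2\pi x}\big)\,.
\ee
So $\widehat\cZ^{\,*}_k$ is, up to a constant phase, the other lateral sum. The jump is the $r$-th power of Faddeev's dilogarithm at $b=1$, of the form proposed in \cite{AMP}. For real $x$ it is a phase independent of $k$. Both lateral sums therefore give the same matrix $M_{kl}$.

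Suppose now that $|c_n|\le C^{n+1}(\delta n)!$ for some $C$. Expanding the U functions in \eqref{FGMS}, the coefficient of $a^{\gamma-2g}$ would be bounded by $C'^{\,g+1}g!$. The Borel transform would then be entire of order at most two. It is exponentially bounded on rays just above and below the real axis, and hence between them by the Phragm\'en-Lindel\"of principle. The two lateral sums would coincide, contradicting \eqref{jump}. So no such $C$ exists.

On the other hand, for fixed $z>0$ and $A\ge1$,
\be
\Gamma(A)\,{\rm U}(A,\tfrac12,z)=\int_0^\infty e^{-zs}s^{A-1}(1+s)^{-A-\frac12}ds\ \ge\ {\rm const}\cdot2^{-A}\,.
\ee
The terms of \eqref{FGMS} are thus unbounded. The sum diverges at every point $a\neq0$ of the integration contour.

\subsection{Real opers}\label{sec:opers}

We call $u$ a real oper, $u\in{\rm Op}_{\mathbb R}$, if all $X_k(u)$ are real. We set $\sigma(u)=+1$ if they are all positive, which is equivalent to $X,P>0$, and $\sigma(u)=-1$ otherwise. For any $u$ we define
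\begin{align}
S_k(u)&=\frac1\pi\int_0^u\big(\log|X_k|\,d\arg X_{k+1}-\log|X_{k+1}|\,d\arg X_k\big)\,,\label{S}\\
J_k(u)&=\im\Big(\overline{X_k'/X_k}\;\cdot X'_{k+1}/X_{k+1}\Big)\,.\label{J}
\end{align}
The integrand of \eqref{S} is closed. It has no periods, because each of the two functions has modulus one at the zeros of the other. Thus $S_k$ is a continuous function on $\mathbb C$. By \eqref{Y},
\be\label{BW}
S_k-S_{k-1}=\frac{r_k}\pi\,D(-X_k)\,,
\ee
where $D$ is the Bloch-Wigner dilogarithm, which is bounded and vanishes on the real line. So all $S_k$ agree at a real oper. We write $S=S_0$.

By \eqref{Y} again, $d\log X_{k-1}+d\log X_{k+1}$ is a real multiple of $d\log X_k$ at a real oper. Hence $J_k=J_{k-1}$ there, provided the three functions do not vanish. The zeros of different $X_k$ lie on different rays, so at most one member of the periodic sequence vanishes at a given point. All the $J_k$ that are defined therefore agree, and we call their common value $J$.

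This value is positive. Indeed, \eqref{prod} gives
\be\label{Jpos}
J_0=r\sum_{i,j}\frac{e_i\tilde e_j\sin\varphi+e_i\im(\zeta u)-\tilde e_j\im u}{|\zeta u+e_i|^2\,|u+\tilde e_j|^2}\,,
\ee
and every term is positive for $-\varphi\le\arg u\le0$. The same holds for $J_k$ in the rotated sector, and these sectors cover the plane.

It follows that $u\mapsto(\arg P,-\arg X)$ is a local diffeomorphism from $-\varphi\le\arg u\le0$ to the first quadrant. It is proper by \eqref{asym}, and it maps the boundary rays monotonically onto the half-axes. So it is a bijection. The real opers in this sector are the unique solutions of
\be\label{quant}
\arg P=\pi m\,,\qquad\arg X=-\pi n\,,\qquad m,n=0,1,2,\dots
\ee
They have $\sigma=+1$ exactly when $m$ and $n$ are both even. All other real opers follow from the symmetries $u\to\zeta^2u$ and $u\to\bar u$, which preserve $\sigma$, $S$ and $J$.

Finally, we take the real part of $d\log K$ in \eqref{Kprop}. Using $\re x=\re\xi$ and $dx=d\xi$, and comparing at $u=0$, we get
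\be\label{modK}
|K(u,x)|=e^{-S(u)/2}\,|P(u)|^{-\im x}\,.
\ee

\subsection{The sphere integral}\label{sec:int}

We can now compute $I=\int_{\mathbb R}\Psi_f\Psi_g^*\,dx$ for polynomials $f,g$. We first move the contour to $\mathbb R-\frac\ii4$. The integrand is the sum of
\be
\phi=f(u)\,g^*(w)\,K(u,x)\,K^*(w,x)\,\frac{du}{dx}\,\frac{dw}{dx}
\ee
over all pairs $(u,w)$ with $X(u)=X(w)=-e^{2\pi x}$. By \eqref{Kprop}, the shift $x\to x+\ii$ at fixed $(u,w)$ divides $\phi$ by
\be\label{rho}
\rho=\frac{P(u)}{P^*(w)}=\frac{X^*_{-1}(w)}{X_{-1}(u)}\,.
\ee
Therefore
\be\label{trick}
I=\Big(\int_{\mathbb R-\frac\ii4}-\int_{\mathbb R+\frac{3\ii}4}\Big)dx\sum_{(u,w)}\frac{\phi}{1-\rho^{-1}}
=2\pi\ii\sum{\rm Res}\,\frac\phi{1-\rho^{-1}}\,.
\ee
Appendix~\ref{app:res} justifies the exchange of sum and integral and the closing of the contour. It also shows that poles occur only at $\rho=1$, and that $\rho=1$ forces $w=\bar u$ with $u$ a real oper. Each real oper has $X\ne0$ and so occurs exactly once in the strip.

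At such a point
\be
\frac{du}{dx}\frac{dw}{dx}=\frac{4\pi^2}{|X'/X|^2}\,,\qquad
\frac{d\log\rho}{dx}=4\pi\ii\,\im\frac{P'/P}{X'/X}=\frac{4\pi\ii\,J}{|X'/X|^2}\,.
\ee
If $P(u)=0$, the second form of \eqref{rho} gives the same result with $J=J_{-1}$. Since $J>0$, we have $X'\neq0$ and the pole is simple.

It remains to evaluate $KK^*$. If $X<0$, then $x$ is real and \eqref{modK} gives $KK^*=e^{-S}$. If $X>0$, then $\bar x=x-\ii$, and \eqref{Kprop} and \eqref{modK} give $KK^*=-P|K|^2=-{\rm sign}(P)\,e^{-S}$. In both cases $KK^*=-\sigma e^{-S}$. We conclude that
\be\label{pairing}
\int_{\mathbb R}\Psi_f\,\overline{\Psi_g}\,dx=-2\pi^2\sum_{u\in{\rm Op}_{\mathbb R}}\sigma(u)\,\frac{f(u)\,\overline{g(u)}}{J(u)}\,e^{-S(u)}\,.
\ee
The sum converges absolutely, because $S$ grows like $|u|^{2/d}$ while \eqref{Jpos} bounds $1/J$ by a power of $|u|$. Together with \eqref{exactZ}, this proves \eqref{main}.

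\subsubsection*{Consequences}

The symmetry $u\to\zeta^2u$ has order $N$. Hence
\be\label{selection}
M_{kl}=0\qquad\text{unless}\qquad d\,(k-l)\in2\mathbb Z\,.
\ee
This is what locality requires, since operators on the sphere mix only through integer powers of the curvature. The rule is not visible in \eqref{Mdef}, and it fails in the truncation of \cite{GKT,BFMMS}, where all entries are positive.

Conversely, \eqref{Mdef} shows that the signed sum \eqref{main} is a positive definite matrix, because the $\cZ_k$ have different asymptotics and are linearly independent. Also, $\Psi_1=0$ gives the sum rules $\sum\sigma u^ke^{-S}/J=0$ for all $k\ge0$. They are nonlinear analogues of Perelomov's relation among coherent states on a lattice \cite{Per}.

Since $N\ge3$, the operators $1,u,u^2$ do not mix, and \eqref{GS} becomes
\be\label{ope}
\lambda^2_{u\,u\,u^2}=\frac{16}9\,\frac{\mu_1\mu_3}{\mu_2^2}\,,\qquad
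\mu_k=-\sum_{u\in{\rm Op}_{\mathbb R}}\sigma\,|u|^{2k}\,\frac{e^{-S}}J\,.
\ee

\section{Examples}\label{sec:ex}

The moments $\mu_k$ can be estimated by hand. The point $u=0$ does not contribute. At the other real opers we keep two terms of the WKB expansion,
\be
2\sqrt{\im\tau}\;\xi\approx v+\frac\kappa v\,,\qquad
2\sqrt{\im\tau}\;p\approx\tau v+\bar\tau\,\frac\kappa v\,,\qquad v\propto u^{1/d}\,,\qquad\kappa=\frac{d-1}{2\pi}\,.
\ee
The value of $\kappa$ follows from \eqref{chi0} and $\Delta\propto v^{12(d-1)}$. With $R=|v|^2$, the conditions \eqref{quant} and the definitions \eqref{S}, \eqref{J} give
\be
R-2\kappa+\frac{\kappa^2}R=\frac{|m+n\tau|^2}{\im\tau}\,,\qquad
S\approx\frac\pi2\Big(R-\frac{\kappa^2}R\Big)+\pi\kappa\log R+{\rm const}\,,\qquad
J\propto R^{1-d}\Big(1-\frac{\kappa^2}{R^2}\Big)\,,
\ee
where $R$ is the larger root. Up to factors that cancel in \eqref{ope},
\be\label{approx}
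\mu_k\approx-\sum_{(m,n)\neq(0,0)}\sigma\,\frac{R^{\,dk+(d-1)/2}}{1-\kappa^2/R^2}\,e^{-\frac\pi2(R-\kappa^2/R)}\,,
\ee
where $m,n\ge0$ and terms with $mn=0$ have weight $\frac12$.

Below we order the terms by $|m+n\tau|^2$ and divide each $\mu_k$ by its first term, which leaves \eqref{ope} unchanged. We have not bounded the error of the two-term approximation, so the resulting numbers are estimates of the exact expression \eqref{ope}.

\subsection{$\cH_0$ theory}

For $|m+n\tau|^2=1,3,4,7,9$ one has $R=1.218,\,3.527,\,4.682,\,8.146,\,10.456$, and
\be
\begin{aligned}
\mu_1&\approx1+0.106-0.025+\dots\approx1.081\,,\\
\mu_2&\approx1+0.379-0.125+0.004+\dots\approx1.258\,,\\
\mu_3&\approx1+1.358-0.631+0.042+0.001+\dots\approx1.771\,.
\end{aligned}
\ee
This gives $\lambda^2_{u\,u\,u^2}\approx2.15$. The bootstrap window is $[2.142,2.167]$ \cite{CLL}, and the truncated integral gives $2.098$ \cite{BFMMS}.

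\subsubsection*{A check at genus four}

Equation \eqref{formal} relates two numbers that were computed separately in \cite{FGMS}. We drop the terms containing $E_2$ and write $-2\pi\ii\int\alpha_Dd\alpha=-\pi\ii\tau\alpha^2+w$. The Nekrasov-Shatashvili prepotential of \cite{FGMS} gives
\be
w=\tfrac1{10}\log\alpha+w_3E_6\,\alpha^{-6}+\dots\,,\qquad w_3=\frac{8670019}{90720000000}\,.
\ee
By \eqref{jacobi}, $\widehat\cZ[u^k]$ is proportional to $(\partial_\alpha+E_6\partial_\alpha^7/181440+\dots)\,u^ku'e^{\nu w'-w}$ at $\alpha=\nu$. The identity $\cZ[1]=0$ fixes the $\alpha^{-6}$ correction to $u\propto\alpha^{6/5}$. The coefficient of $E_6/a^6$ in $\log\widehat\cZ[u]$ is then
\be
9w_3+\frac{H_{13/10}-\frac35H_{1/10}}{217728}\,,\qquad H_q=\partial_s^7\big(s^qe^{(1/s-1)/10}\big)\Big|_{s=1}\,.
\ee
The exact values are $H_{1/10}=-477.78$ and $H_{13/10}=-24.7526112$. The coefficient equals $26737369/12960000000$, which is the number obtained in \cite{FGMS} from the gap conditions on the sphere.

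\subsection{$\cH_1$ theory}

For $|m+n\tau|^2=1,2,4,5,8,9,10$ one finds
\be
\begin{aligned}
\mu_1&\approx1+0.545-0.064+0.037+\dots\approx1.517\,,\\
\mu_2&\approx1+1.288-0.369+0.284-0.005+0.001+0.001+\dots\approx2.201\,,\\
\mu_3&\approx1+3.047-2.125+2.190-0.067+0.023+0.015+\dots\approx4.082\,.
\end{aligned}
\ee
This gives $\lambda^2_{u\,u\,u^2}\approx2.27$. The bootstrap window is $[2.215,2.359]$ and the truncated value is $2.241$ \cite{BFMMS}.

\subsection{$\cH_2$ theory}

For $|m+n\tau|^2=1,3,4,7,9$ one finds
\be
\begin{aligned}
\mu_1&\approx1+0.156-0.041+0.001+\dots\approx1.116\,,\\
\mu_2&\approx1+0.717-0.287+0.015+\dots\approx1.445\,,\\
\mu_3&\approx1+3.297-1.999+0.231+0.010+\dots\approx2.539\,.
\end{aligned}
\ee
This gives $\lambda^2_{u\,u\,u^2}\approx2.41$. The bootstrap window is $[2.298,2.698]$ and the truncated value is $2.421$ \cite{BFMMS}.

\section{Outlook}\label{sec:out}

We have summed all gravitational corrections to the rank-one AD partition functions on the round sphere and reduced the extremal correlators to the sum \eqref{main}. Each term needs only the Stokes multiplier of \eqref{ode}. A high-precision evaluation should therefore be straightforward, and the result could be used as an input to the bootstrap.

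Our derivation does not cover the Minahan-Nemeschansky theories treated in \cite{FGMS}, for which we lack the analogue of \eqref{prod}. It also relies on $\epsilon_1=\epsilon_2$. However, $S$ and $J$ have natural analogues on any space of opers with cluster coordinates. We expect a version of \eqref{main} for those theories and at higher rank, but we have not proved one.

\appendix

\section{Proof of the formal identities}\label{app:formal}

\subsection{Quasi-modularity}

Fix $u_0$ with $\Delta(u_0)\ne0$, and let $a,a_D,\omega,\tau$ refer to this point. Put
\be
u=u_0+\epsilon v\,,\qquad\nu=\frac a\epsilon+y\,,\qquad\alpha=\frac a\epsilon+s\,,\qquad
\alpha_D=\frac{a_D}\epsilon+s_D\,,\qquad t=s_D-\tau s\,.
\ee
The differentials $\lambda_j$ with $j\ge1$, and the $u$-derivatives of all $\lambda_j$, have no residues. Up to exact forms they are combinations of the Weierstrass differentials of the first and second kind, with coefficients in $\cal R$. By Legendre's relation, the determinant of the periods of any two of them lies in $\cal R$. Applying this decomposition to $(\lambda(u)-\lambda_0(u_0))/\epsilon$ gives
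\be\label{st}
s=\omega\,b_1+\frac{\pi\ii}6E_2\,t\,,\qquad t=\frac{b_2}\omega\,,
\ee
where $b_1=v+O(\epsilon)$ and $b_2=O(\epsilon)$ are series in $\epsilon$ with coefficients in ${\cal R}[v]$.

With $\epsilon$-derivatives now taken at fixed $u$, the definition \eqref{theta} reads
\be
d{\cal E}=2\pi\ii(\alpha-\nu)\,d\alpha_D+d{\cal N}\,,\qquad
d{\cal N}=2\pi\ii\big[\partial_\epsilon(\epsilon\alpha_D)\,d\alpha-\partial_\epsilon(\epsilon\alpha)\,d\alpha_D\big]\,.
\ee
The coefficients of $d{\cal N}/du$ are period determinants, so they lie in $\cal R$. We define $\chi(v;u_0)$ by
\be
{\cal E}=\Big[\frac{\cF_0}{\epsilon^2}-\frac{2\pi\ii\,a_Dy}\epsilon-\pi\ii\tau y^2\Big]+\pi\ii\tau(s-y)^2+\pi\ii\,st-2\pi\ii\,yt+\chi\,.
\ee
The bracket is the quadratic Taylor polynomial of $\cF_0(a+\epsilon y)/\epsilon^2$. At fixed $u_0$ we find $d\chi=\pi\ii(b_1db_2-b_2db_1)+d{\cal N}$, which does not contain $E_2$. For $\chi_0(u_0)=\chi(0;u_0)$, differentiation along $v=0$ gives
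\be\label{dchi}
d\chi_0=\frac{2\pi\ii}\epsilon(s\,da_D-s_D\,da)+\pi\ii(s\,ds_D-s_D\,ds)+d{\cal N}\,.
\ee
These are again period determinants. So $d\chi_0/du_0$ is a power series in $\epsilon^2$ with coefficients in $\cal R$.

After removing the exponential of the bracket, \eqref{theta} becomes
\be\label{Zy}
\sum_n\sin(\pi n)\,e^{\pi\ii\tau n^2}\,\Phi(y+n,y)\,,\qquad
\Phi(s,y)=f(u)\,\frac{du}{ds}\,e^{\chi+\pi\ii st-2\pi\ii yt}\,.
\ee
At each order in $\epsilon$, $\Phi$ is a polynomial in $s$ and $y$. The sum is evaluated with Jacobi's identity,
\be\label{jacobi}
\sum_n\sin(\pi n)\,e^{\pi\ii\tau n^2+nz}=\eta^3z\,\exp\Big(\frac{E_2z^2}{24}-\frac{E_4z^4}{2880}+\frac{E_6z^6}{181440}-\dots\Big)\,,
\ee
where the omitted terms are modular. We have $\eta^{24}\propto\Delta\,\omega^{12}$ and $E_{2k}/\omega^{2k}\in\cal R$ for $k\geq2$. At $y=0$ the sum is invariant under $(\epsilon,n)\to(-\epsilon,-n)$. Hence
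\be\label{struct}
\widehat\cZ[f]\propto\epsilon^2\,\omega^{-1/2}\Delta^{1/8}e^{\chi_0}\big(f'+k_0f+O(\epsilon^2)\big)\,.
\ee
The last factor is a series in $\epsilon^2$ with coefficients in ${\cal R}[E_2/\omega^2]$, and $k_0$ does not depend on $f$.

All coefficients are homogeneous in $u$ and the deformation parameter. They stay finite when the deformation is removed at $u\ne0$. Their growth at large $u$ is thus bounded by their dimension. In particular $d\chi_0/du=O(u^{-1-2j/d})$ at order $\epsilon^{2j}$. We fix the integration constant so that the terms with $j\ge1$ vanish at infinity.

\subsection{The anomaly equation}

By \eqref{st}, varying $E_2$ at fixed $v$ shifts $s$ by $\frac{\pi\ii}6t$ and leaves $t$ and $\chi$ unchanged. At fixed $s$ this means
\be
\partial_{E_2}\Phi=-\frac{\pi^2}6t^2\Phi-\frac{\pi\ii}6\partial_s(t\Phi)\,.
\ee
The $E_2$ in \eqref{jacobi} contributes a further $\frac1{24}\partial_s^2\Phi$. Since $\partial_y\Phi=-2\pi\ii t\Phi$, the total is $\frac1{24}(\partial_s+\partial_y)^2\Phi$. So $\partial_{E_2}$ acts on the sum in \eqref{Zy} as $\frac1{24}\partial_y^2$. This sum equals $\widehat\cZ[f](a+\epsilon y)\,(1+O(y^3))$. Setting $y=0$ proves \eqref{heat} for every $f$.

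\subsection{The gap}

Near a zero of $\Delta$ two simple turning points merge. We take $A$ to be the vanishing cycle. The reduction to Weber's equation \cite{AKT} states that $\epsilon\alpha$ has coefficients holomorphic in $u$, and that
\be\label{weber}
2\pi\ii\,\alpha_D=\log\frac{\Gamma(\frac12+\alpha)}{\sqrt{2\pi}}+\alpha\log\epsilon+\frac1\epsilon\,{\cal H}(\epsilon\alpha,\epsilon^2)\,.
\ee
Here $\log\Gamma$ stands for its Stirling series, and ${\cal H}$ is a series in $\epsilon^2$ with coefficients holomorphic at the origin.

At order $\epsilon^0$, \eqref{dchi} equals $2\pi\ii\big(da\oint_B\lambda_1-da_D\oint_A\lambda_1\big)$. By \eqref{weber} this is $-da/24a$ plus a regular form. With the bound at infinity we get
\be\label{chi0}
\chi_0=-\tfrac1{24}\log\Delta+O(\epsilon^2)\,.
\ee
So the prefactor in \eqref{struct} begins with $\epsilon^2e^{\cF_1}$.

The exponent $\cal E$ is linear in $\alpha_D$. At $\alpha=\nu+n$, the term $\cal H$ contributes an $n$-independent term of order $\epsilon^{-2}$ and a power series in $\epsilon$, all holomorphic at $a=0$. The other terms in \eqref{weber} contribute a function whose $\nu$-derivative at fixed $n$ is, for $\epsilon=1$,
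\be
\nu+n-\nu\,\frac{\Gamma'}{\Gamma}\big(\nu+n+\tfrac12\big)
=\partial_\nu\log\bigg[\frac{(2\pi)^{\nu/2}}{G(1+\nu)}\prod_{j=1}^{|n|-1/2}(\nu\pm j)^j\bigg]\,.
\ee
Here $\pm$ is the sign of $n$ and $G$ is the Barnes function. Stirling's formula shows that the integration constant does not depend on $n$.

Restoring $\epsilon$, the product becomes the polynomial $\prod_j(a\pm j\epsilon)^j$. The logarithm of the Barnes factor consists of a genus-zero term, $\frac1{12}\log a$, and exactly the poles in \eqref{gap}. So $\widehat\cZ[f]$ is this universal singular factor times a series with coefficients holomorphic at $a=0$.

Suppose $\cZ[1]\ne0$, and divide its first nonzero coefficient by $e^{\cF_1}$. By \eqref{heat} the quotient does not depend on $E_2$, so it lies in $\cal R$. We have just seen that it has no poles. It has negative dimension, so it vanishes at infinity and is zero, a contradiction. Hence $\cZ[1]=0$, and in particular $k_0=0$.

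It follows that $\widehat\cZ[u]\propto e^{\cF_1}(1+O(\epsilon^2))$ and that its logarithm satisfies \eqref{gap}. In particular the higher terms of $\chi_0$ have no logarithmic singularities, so they lie in $\cal R$. By uniqueness, $\cZ[u]\propto\cZ_0$. Finally, $\cZ[f]/\cZ[u]=f'+O(\epsilon^2)$ has all the properties of a chiral insertion listed in Section~\ref{sec:hae}. This proves \eqref{formal}.

\section{Functional relations}\label{app:stokes}

\subsubsection*{Proof of \eqref{Y}}

The subdominant solutions $\psi_j$ of \eqref{ode} can be normalized so that ${\rm Wr}(\psi_j,\psi_{j+1})=1$ and $\psi_{j-1}+\psi_{j+1}=s_j\psi_j$, with $s_j=T_{2j+1}$ \cite{Sibuya}. For $k$ even, \eqref{Y} is the definition of $T_k$. For $k=2j+1$,
\be
T_{k-1}T_{k+1}-1=s_j\,w_j\,,\qquad w_j=s_{j-1}s_js_{j+1}-s_{j-1}-s_{j+1}={\rm Wr}(\psi_{j-2},\psi_{j+2})\,.
\ee
We must show that $w_j=s_j^{\,r-1}$.

For $\cH_0$ one has $\psi_{j+5}=-\psi_j$, which gives $w_j=1$ and also $\widetilde T=T$. For $\cH_1$ one has $\psi_{j+6}=-\psi_j$, which gives $w_j=s_{j+3}=s_j$.

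For $\cH_2$ the monodromy around $z^2=0$ has a double eigenvalue. The product of four consecutive Stokes matrices therefore has constant trace, equal to its value $2$ at $u=0$. This says that
\be
\frac{s_1+s_3}{s_2s_4}=\frac{s_1s_3}{s_2+s_4}\,.
\ee
A zero or pole of this function would require two different $s_j$ to vanish together, which \eqref{prod} forbids. The function has order less than one, so it is constant, and equal to $1$. Thus $s_{j-1}+s_{j+1}=s_js_{j+2}$ for all $j$, and $w_j=s_j^2$.

\subsubsection*{The zeros of $X$}

At a zero of $X$, \eqref{Y} gives $|T(\zeta u)|=|T(\zeta^{-1}u)|=1$. Since
\be\label{imu}
|\zeta u+e_j|^2-|\zeta^{-1}u+e_j|^2=-4e_j\sin\varphi\,\im u\,,
\ee
the zero is real. It is negative, because $|T(\zeta u)|\ge T(0)>1$ for $u\ge0$. It is simple, because $XX_2=1+P$ and
\be\label{imP}
\im\frac{P'}P=r\sum_j\frac{e_j\sin\varphi-\im u}{|\zeta u+e_j|^2}
\ee
is positive on the real axis.

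\subsubsection*{Gevrey expansions}

Since the zeros lie on one ray, the leading behaviour $\log X_k\sim{\rm const}\cdot(\zeta^ku)^{1/d}$ holds for $|\arg\zeta^ku|<\pi$. In particular $X_k$ is exponentially large for $|\arg\zeta^ku|<\pi d/2=\pi-\varphi$.

The pair $(\log X_k,\log X_{k+1})$ is holomorphic for $-\pi<\arg\zeta^ku<\pi-\varphi$. By \eqref{Y}, consecutive pairs are related on their common domain by a constant linear map, up to the exponentially small term $r_k\log(1+1/X_k)$. These maps compose to the identity after $2h$ steps, which is one full turn of $u^{1/d}$. The Ramis-Sibuya theorem \cite{LR}, applied to the pairs divided by $u^{1/d}$, gives a Gevrey-one expansion in $u^{-1/d}$ throughout each sector. For $k=0$ the sector corresponds to $-\pi/d<\arg\xi<\pi/2$.

\section{Estimates}\label{app:est}

In this appendix $c$ and $C$ denote positive constants that may change from line to line. We put $V=1+|u|^{1/d}$, and add $|u'|^{1/d}$ when a second point is present. All $T_k$ and their derivatives are bounded by $e^{CV}$.

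\subsection{Convergence and Borel summability}

For $-\varphi\le\arg u\le0$, \eqref{asym} gives $S\sim2\pi\im\tau\,|\xi|^2$. Similarly $S_k$ grows like $V^2$ in the rotated sector. By \eqref{BW}, $S\ge cV^2-C$ everywhere. If $x$ stays away from $\ii\mathbb Z$, then $PX_{-1}=(1+X)^r$ gives $|P|^{-1}\le e^{CV}$. For such $x$, and also for all $x$ with $\im x\le0$, \eqref{modK} yields
\be\label{gauss}
|K|\le\exp\big(-cV^2+C(1+|\im x|)V\big)\,.
\ee

Since $X$ is a genus-zero product with simple negative zeros, $\xi$ maps the upper half-plane conformally onto the upper half-plane minus slits $\{\im\xi=j/2,\ \re\xi\le h_j\}$, $j\ge1$ \cite{EY}. The tips are the images of the critical points of $X$. Over a strip $|\im x-j/2|\le\frac14$, or over a small disc, the roots in \eqref{Psi} therefore fall into groups of one or two. The sum over a group is the trace of a one-form, so it stays holomorphic where the two roots collide.

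Let $F$ be the sum over any set of groups. We apply the mean value inequality on a small disc around $x$ and change variables to $u$. Since $|dx/du|\le e^{CV}/|X|$,
\be\label{mean}
|F(x)|\le Ce^{-2\pi\re x}\int|fK|\,e^{CV}d^2u\,,
\ee
where the integral runs over the corresponding preimages of the disc. With \eqref{gauss} this gives normal convergence away from $\ii\mathbb Z$. The maximum principle extends it to those points, where the poles have bounded order. So $\Psi_f$ is meromorphic as claimed.

Now take $x$ large with $-\frac\pi2-\theta_1\le\arg x\le\frac\pi2-\theta_2$, where $0<\theta_2<\theta_1$ and $\theta_1$ is small. Choose $\theta_3\ll\theta_2$ and let $\cal G$ be the sector $-\pi+\theta_3\le\arg u\le\pi-\varphi-\theta_3$. We split the roots into three classes.

\emph{Roots outside $\cal G$.} There $\log|X|$ and $\log|P|$ are at most $C\theta_3V+O(1)$. If $\re x\ge\theta_2|x|/2$, this forces $V\ge c\,\theta_2|x|/\theta_3$, and \eqref{gauss} is negligible against $e^{\pi\ii\tau x^2}$. Otherwise $x$ is close to the negative imaginary axis. Then $|e^{\pi\ii\tau x^2}|\ge e^{c|x|^2}$, whereas \eqref{modK} gives $|K|\le\exp(-cV^2+C\theta_3^2|x|^2+O(|x|))$.

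\emph{Roots in $\cal G$ with $|n|>\theta_2|x|/2$.} In $\cal G$, \eqref{asym} gives $Ke^{-\pi\ii\tau x^2}=\exp(\pi\ii\tau n^2+O(|x|+|n|))$. By \eqref{mean}, this class and the previous one together contribute $O(e^{-c|x|^2})$ relative to $e^{\pi\ii\tau x^2}$.

\emph{Roots with $|n|\le\theta_2|x|/2$.} For these, $\xi=x+\ii n$ lies in a closed subsector of $-\pi/d<\arg\xi<\pi/2$. Gevrey-one expansions are preserved by inversion, composition, differentiation and integration \cite{LR}. After removing $e^{\pi\ii\tau x^2}$ and a power of $x$, the $n$-th term is $\sin(\pi n)e^{\pi\ii\tau n^2}g(x,n/x)$. The function $g$ is holomorphic in its second argument in a fixed disc, and uniformly Gevrey-one in $1/x$. We expand in $n/x$ and use $\sum_n|n^ke^{\pi\ii\tau n^2}|\le C^{k+1}\sqrt{k!}$. This gives a Gevrey-one expansion, whose coefficients are those of \eqref{theta}.

Since $\theta_2$ is arbitrarily small, property 2 of Section~\ref{sec:Z} follows.

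\subsection{The residue formula}\label{app:res}

\subsubsection*{The moduli $|T_k|$ determine $u$}

We claim that
\be\label{sep}
|u-u'|\le e^{CV}\max_k\big|\,|T_k(u)|-|T_k(u')|\,\big|\,.
\ee
Let $|u|\ge|u'|$. For two consecutive values of $k$ we have $\re\zeta^k(u-u')\ge\cos\varphi\,|u-u'|$. For these values and every $e>0$,
\be
|\zeta^ku+e|^2-|\zeta^ku'+e|^2\ge2e\cos\varphi\,|u-u'|\,.
\ee
The product formula then gives $1-|T_k(u')/T_k(u)|^2\ge c|u-u'|/(1+|u|)^2$. By \eqref{Y}, one of any two consecutive $|T_k(u)|$ is at least $e^{-CV}$. This proves \eqref{sep}.

\subsubsection*{The solutions of $\rho=1$}

Put $u'=\bar w$, so that $X(u)=\overline{X(u')}$ and $P(u)=\rho\,\overline{P(u')}$. Write $|1-\rho|=\vartheta\min(1,|X|)$ and suppose $\vartheta\le\frac12$. We have $T_1^r=P$, $T_{-1}=(1+X)/T_1$ and $T_2=(1+P)/X$. So for some $r$-th root of unity $\varsigma$, the quadruples
\be
(T_{-1},T_0,T_1,T_2)(u)\qquad\text{and}\qquad(\varsigma^{-1}\overline{T_{-1}},\,\overline{T_0},\,\varsigma\overline{T_1},\,\overline{T_2})(u')
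\ee
differ by at most $\vartheta e^{CV}$. If $P(u)=0$, the same follows from the second form of \eqref{rho}.

Every $T_k$ is a polynomial in these four functions, because \eqref{Y} implies
\be
T_{k\pm2}=T_{k\mp2}\,T_{k\pm1}^{\,r_k}-\frac{(1+X_k)^{r_k}-1}{T_k}\,.
\ee
The twist by $\varsigma$ extends to a symmetry of \eqref{Y} that multiplies each $T_k$ by a phase and fixes each $X_k$. From \eqref{sep} we conclude that
\be\label{close}
|u-u'|\le\vartheta e^{CV}\,,\qquad|\im X_k(u)|\le\vartheta e^{CV}\quad\text{for all }k\,.
\ee
For $\vartheta=0$ this says that $w=\bar u$ and that $u$ is a real oper.

\subsubsection*{The region of small $X$}

For $C'$ large enough,
\be\label{small}
|X(u)|\le e^{-C'V}\quad\Longrightarrow\quad|X'(u)|\ge e^{-CV}\quad\text{and}\quad|\im X_2(u)|\ge e^{-CV}\,.
\ee
To see this, let $O(\cdot)$ absorb factors $e^{CV}$. By \eqref{Y}, $X_{\pm1}=-1+O(X)$, and then \eqref{imu} gives $\im u=O(X)$. Differentiating $XX_2=1+P$ and taking imaginary parts gives
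\be
\re X'\;\im X_2=-\im(P'/P)+O(X)\,.
\ee
By \eqref{imP} the right side has modulus at least $c/(1+|u|)^2$, which proves \eqref{small}. In particular no real oper has $X=0$.

\subsubsection*{The horizontal contours}

On the lines $\im x=-\frac14,\frac14,\frac34$ the value of $X$ is imaginary. Then \eqref{close} bounds both $|X|$ and $|\im X_2|$ by $\vartheta e^{CV}$, and \eqref{small} forces $\vartheta\ge e^{-CV}$.

On these lines we also have $|X|\le|\im u|\,e^{CV}$ and $|X'/X|\ge|\im u|/(|u|+\tilde e_0)^2$. We use these two bounds when $|X|>e^{-C'V}$, and \eqref{small} otherwise. Altogether
\be\label{lines}
|1-\rho|\ge\min(1,|X|)\,e^{-CV}\,,\qquad\Big|\frac{du}{dx}\Big|\le\min(1,|X|)\,e^{CV}\,.
\ee
With \eqref{gauss}, both $|\phi|$ and $|\phi/(1-\rho^{-1})|$ are at most $C\min(1,e^{2\pi\re x})\,e^{-cV^2}$. Since $\log|X|\le CV$ and $|\arg X|\le CV$, the pair of roots with labels $n,n'$ has $V\ge c\,(|n|+|n'|+\max(\re x,0))$. All sums and integrals on the three lines thus converge absolutely.

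The same bounds apply to the single sum \eqref{Psi}. The maximum principle, applied to each group multiplied by $\cosh x$, gives the decay of $\Psi_f$ for $|\im x|\le\frac14$. This completes property 1 of Section~\ref{sec:Z}.

\subsubsection*{Closing the contours}

We cut the strip in \eqref{trick} along $\im x=\frac14$. In each half we apply the residue theorem separately to each pair of groups, which contains at most four terms.

As $\re x\to-\infty$, the roots $u,w$ tend to simple zeros of $X$ and are holomorphic functions of $X$. There $\phi=O(X^2)$, while $1-\rho$ vanishes at most to first order by \eqref{lines}.

As $\re x\to+\infty$, $\phi$ has Gaussian decay and $\rho\sim{\rm const}\cdot e^{4\pi\ii x\im\tau}$. We can therefore choose vertical segments going to infinity on which $\rho$ stays away from $1$. So neither end contributes.

Where roots collide and $\rho\ne1$, the sum over the pair of groups is a double trace of a holomorphic expression and has no pole. Only the points with $\rho=1$ remain. Summing over all pairs of groups, the integrals along $\im x=\frac14$ cancel, and we obtain \eqref{trick}.

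\end{document}
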